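\documentclass[aps,prd,12pt,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Classification of integrable higher-dimensional cosmologies in Einstein-scalar-antisymmetric field theories with arbitrary coupling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $D$-dimensional cosmologies in which any number of form fields carry flux through the extra dimensions and couple to scalar fields through arbitrary analytic functions. In three cases we find all couplings for which the model is Liouville integrable with integrals algebraic in the scale factors and velocities. For any number of canonical scalars, only the Toda couplings occur. For a phantom dilaton there are five families. For an axion-dilaton pair with a nonconstant potential, the curvature of the scalar manifold takes one of four values, and the potential either comes from a symmetric space of rank two or is a Chebyshev polynomial. One of the Chebyshev models is solved in elementary functions and has accelerating solutions.
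\end{abstract}

\maketitle

\section{Introduction}

Time-dependent compactifications with fluxes are among the simplest settings in which higher-dimensional gravity produces a period of cosmic acceleration \cite{TW,Ohta,EG}. Much of what is known about them comes from exact solutions. Kan, Kuniyasu, Shiraishi, and Takimoto \cite{KKST} solved a model with two fluxes and a canonical or phantom dilaton. They tuned two exponential couplings so that the equations split into three Liouville equations.

Other exponential couplings lead to Toda equations \cite{LMPX,Kaloper,IM}. For one dilaton the known cases are $A_1\oplus A_1$, $A_2$, $B_2$, and $G_2$, and all four have been solved explicitly in the equivalent static problem \cite{Davydov,ZGC,LWWZ}. With axions, integrability is known when the model descends from geodesic motion on a symmetric space \cite{CFRSTV}. In the converse direction, Adler and van Moerbeke \cite{AvM}, Kozlov and Treshchev \cite{KT}, and Combot \cite{Combot} derived Cartan-type conditions from integrability. These results assume a flat kinetic term and a potential that is already a finite sum of exponentials. A related rigidity question for nearest-neighbor chains is studied in Ref.~\cite{KKT}.

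In this paper we make no assumption on the form of the coupling functions, the number of fluxes, or the degree of the integrals of motion. We obtain necessary and sufficient conditions for integrability for any number of canonical scalars, for a phantom dilaton, and for an axion-dilaton pair of arbitrary curvature. In the first two cases the integrable models are known or elementary, and the new result is that there are no others. The third list contains, besides the symmetric-space models, two models related to the $G_2$ Sutherland system. To our knowledge these two have not been considered in gravity.

The idea can be seen in a single Liouville system. Let $q=(X,\phi)$ be flat coordinates with velocity $\bp=(P,p)$, and let
\begin{equation}
H_v=\tfrac12\bp^2+w\,,\qquad w\propto e^{v\cdot q}\,,\qquad v\cdot q=X+\gamma_i\phi^i\,,\qquad v^2\neq0\,.
\label{Hv}
\end{equation}
Then
\begin{equation}
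\Pi_v=P+\frac{\rho-\ell}{v^2}\,,\qquad \ell\equiv v\cdot\bp\,,\qquad \rho\equiv\sqrt{\ell^2+2v^2w}
\label{Piv}
\end{equation}
is conserved. It is the value of $P$ in the initial Kasner regime $w\to0$, and it is an algebraic function of $w$ and $\bp$. We show that the initial Kasner velocity is algebraic in every integrable model of the three classes. This property is inherited by each term of an expansion near infinity in field space, where it can be tested by elementary integrations.

Section~\ref{av} defines the models and sets up the method. The three classifications are given in Secs.~\ref{cano}, \ref{phan}, and \ref{axi}. In Sec.~\ref{ac} we solve one of the new models and discuss acceleration. Section~\ref{sd} is a summary. The two appendices contain one degenerate case and the construction of integrals of motion.

\section{Action and variables}
\label{av}

\subsection{The reduced system}

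Let $d\ge2$, $n\equiv D-d-1\ge2$, and $\kappa^2\equiv d(n-1)/[2(D-2)]$. The action is
\begin{equation}
\int d^Dx\sqrt{-g}\left[R-\frac{1}{8\kappa^2}G_{ij}(\phi)\nabla\phi^i\cdot\nabla\phi^j-\frac{1}{2\,n!}N_{AB}(\phi)F^A_{[n]}\cdot F^B_{[n]}\right],
\end{equation}
where $i,j=1,\dots,m$, and $G_{ij}$ and $N_{AB}$ are real analytic on a connected open set. As in Ref.~\cite{KKST}, we take
\begin{equation}
ds^2=-e^{2(da+nb)}dt^2+e^{2a}d\mathbf{x}^2+e^{2b}d\Omega_n^2\,,
\end{equation}
with a flat $d$-dimensional space and an extra space of curvature $k_b=0,\pm1$. Each $F^A_{[n]}$ is a constant $f^A$ times the volume form of $d\Omega_n^2$. In the variables $x=da+(n-1)b$ and $X=2da$, the reduced Lagrangian is proportional to
\begin{equation}
L=-\frac{1}{\varsigma}\left[\dot x^2-(n-1)^2k_be^{2x}\right]+\frac12\dot X^2+\frac12G_{ij}\dot\phi^i\dot\phi^j-e^XW(\phi)\,,
\end{equation}
where $\varsigma\equiv(D-2)/(2dn)$. The flux potential $W\equiv2\kappa^2N_{AB}f^Af^B$ is an arbitrary analytic function, which we assume is not identically zero. The model of Ref.~\cite{KKST} has $m=1$, $\phi=2\kappa\Phi$, $G=\sigma=\pm1$, and $W\propto le^{\alpha\phi}+re^{-\sigma\phi/\alpha}$.

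Put $u=e^X$, $P=\dot X$, and $p^i=\dot\phi^i$. The energy
\begin{equation}
H=\tfrac12P^2+\tfrac12G_{ij}p^ip^j+uW
\label{H}
\end{equation}
is conserved, and the Hamiltonian constraint is
\begin{equation}
\dot x^2+(n-1)^2k_be^{2x}=\varsigma H\equiv\lambda^2\,.
\label{con}
\end{equation}
On functions of $(u,P,\phi,p)$ the time derivative is
\begin{equation}
\delta=Pu\,\partial_u+\cD-u\left(W\partial_P+G^{ij}\partial_iW\,\partial_{p^j}\right),
\end{equation}
where $\cD$ is the derivative along the geodesic flow of $G_{ij}$.

We call the model \emph{integrable} if it has $m+1$ functionally independent conserved quantities in involution on the surface (\ref{con}), each algebraic in $e^a$, $e^b$, and the velocities, with coefficients meromorphic in $\phi$. They may be complex and need only exist on a small open set of $\phi$. Polynomial and rational integrals of every degree are included. Some restriction of this kind is necessary, since asymptotic velocities provide transcendental integrals for scattering motion.

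\subsection{The initial Kasner velocity}

Let $\cK$ be the field of rational functions of $P$ and $p$ with coefficients meromorphic in $\phi$, and let $\bar\cK$ be its algebraic closure. Suppose that $0\ne f\in\bar\cK$ and $\cD f=\mu f$, where $\mu$ is an algebraic function of $P$ and $G_{ij}p^ip^j$. Then $\mu$ does not depend on $P$. Indeed, $f(t)=e^{\mu t}f(0)$ along a geodesic, both values of $f$ are algebraic in $P$, and the exponential of a nonconstant algebraic function is transcendental.

We first remove $x$. Put $Z=(\dot x-\lambda)/(\dot x+\lambda)$ if $k_b\ne0$, and put $Z=e^{2x}$ and $\lambda=\dot x$ if $k_b=0$. In both cases $\dot Z=2\lambda Z$. Expand an algebraic integral in fractional powers of $Z$, and each coefficient in fractional powers of $u$. Let $Z^ju^rf$ be the lowest term with a given $j$ and a given fractional part of $r$. Then $\cD f=-(rP+2j\lambda|_{u=0})f$, so $j=r=0$ by the preceding remark. Thus every algebraic integral is independent of $Z$ and is a power series in $u$ over $\bar\cK$. For the same reason, \emph{a conserved series is determined by its value at $u=0$}.

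Now let $F_1,\dots,F_{m+1}$ be independent integrals in involution, with values $F_i^0$ at $u=0$. Write the conserved form $dF_1\wedge\dots\wedge dF_{m+1}$ in the basis $dX,dP,d\phi,dp$, and let $u^r\Omega$ be its lowest term. The Lie derivative of $\Omega$ along the free flow equals $-rP\Omega$. This derivative does not raise the order of growth as $P\to\infty$, so $r=0$. Hence the $F_i^0$ are independent. They commute with each other, and also with $P$ because they do not contain $X$. The phase space has dimension $2(m+1)$, so locally
\begin{equation}
P=\Psi(F_1^0,\dots,F_{m+1}^0)\,.
\label{dep}
\end{equation}
The derivatives of $\Psi$ are found by linear algebra and lie in $\bar\cK$. Therefore
\begin{equation}
\Pi\equiv\Psi(F_1,\dots,F_{m+1})=P+u\mathcal{R}+O(u^2)
\end{equation}
is a conserved series over $\bar\cK$. By uniqueness it equals all its Galois conjugates, so its coefficients lie in $\cK$.

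At first order, $(P+\cD)\mathcal{R}=W$. Thus $\mathcal{R}=\sum_{j\ge0}(-\cD)^jW/P^{j+1}$ is rational in $P$, and the derivatives $\cD^jW$ obey a linear recurrence. This gives a necessary condition for an arbitrary scalar manifold: \emph{along a generic geodesic,}
\begin{equation}
W(\phi(t))=\sum_jc_j(t)e^{\mu_jt}\,,
\label{geo}
\end{equation}
\emph{where the sum is finite and the $c_j$ are polynomials.} On a suitable open set of initial data, the $\mu_j$ are distinct and analytic, and the $c_j$ have fixed degrees and analytic coefficients.

From now on $G_{ij}$ is flat or is the metric of a hyperbolic plane. Then the $F_i^0$ are algebraic in the flat or half-plane coordinates as well. For $m=1$ they do not depend on $\phi$. For $m>1$, regard $F_i^0$ as a function of $P$, the speed, and two nearby points of the geodesic. Evaluating it at either point shows that it is algebraic in the remaining arguments. An analytic function that is algebraic in each variable separately is algebraic \cite{BM}.

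It follows that (\ref{dep}) implies a polynomial relation between $P$ and the $F_i^0$ with constant coefficients. By uniqueness, $\Pi$ and the $F_i$ obey the same relation. We conclude that \emph{in an integrable model $\Pi$ is algebraic over $\cK(u)$.}

It is convenient to expand $\Pi=P+\sum_{j\ge1}\Pi_jP^{-j}$. Here $\Pi_1=uW$ and
\begin{equation}
u\partial_u\Pi_{j+1}=-\left(\cD-uG^{ik}\partial_iW\partial_{p^k}\right)\Pi_j-(j-1)uW\Pi_{j-1}\,,
\label{rec}
\end{equation}
so each $\Pi_j$ is a polynomial in $u$ and $p$ that vanishes at $u=0$. We shall use two facts.
\begin{itemize}
\item[(a)] A relation $\sum a_{ij}P^i\Pi^j=0$ is a linear system for the $a_{ij}$. They can therefore be chosen in any ring that contains all the $\Pi_j$.
\item[(b)] If an algebraic series is expanded in powers of a parameter $\epsilon$, every coefficient is algebraic. For the first coefficient, divide the relation by its lowest power of $\epsilon$ and put $\epsilon=0$. Then subtract this coefficient, divide by $\epsilon$, and repeat.
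\end{itemize}

\subsection{Perturbation of a Liouville system}
\label{wall}

Let $\be$ be the unit vector in the $X$ direction, so that $\be\cdot v=1$, and let $\perp$ denote projection orthogonal to $v$. On an orbit of (\ref{Hv}), $\rho$ and $\bp_\perp$ are constant, and
\begin{equation}
w=\frac{\rho^2-\ell^2}{2v^2}\,,\qquad\dot\ell=\frac{\ell^2-\rho^2}{2}\,.
\label{orb}
\end{equation}
Add to $H_v$ a small term $H'=e^{\beta\cdot q}h$, where $\beta$ is not parallel to $v$ and $h$ is a polynomial in $\ell$ and $w$. Suppose that the first-order correction to $\Pi_v$ is $e^{\beta\cdot q}\psi$, with $\psi$ algebraic in $w$ and $\bp$. Its time derivative along the unperturbed motion is $\{H',\Pi_v\}$. Since $\Pi_v=\be_\perp\cdot\bp+\rho/v^2$ and $\rho^2=v^2(2H_v-\bp_\perp^2)$, we obtain
\begin{equation}
\frac{d}{dt}\left(e^{\beta\cdot q}\psi-\frac{H'}{\rho}\right)=\left(\beta\cdot\be_\perp-\frac{\nu}{\rho}\right)H'\,,\qquad\nu\equiv\beta\cdot\bp_\perp\,.
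\end{equation}
On a generic orbit, the equation
\begin{equation}
(\ell^2-\rho^2)\frac{dY}{d\ell}+(2\nu-k\ell)Y=2h\,,\qquad k\equiv-\frac{2\beta\cdot v}{v^2}
\label{ode}
\end{equation}
therefore has an algebraic solution $Y(\ell)$. Averaging its conjugates gives a rational solution. A pole can only lie at $\ell=\pm\rho$, and a pole of order $j$ there requires $2\nu=\pm(2j+k)\rho$, which is not generic. So $Y$ is a polynomial. If its degree is $j$, the left side of (\ref{ode}) has degree $j+1$ unless $j=k$. We obtain two tests.
\begin{itemize}
\item[(A)] If $h$ is a nonzero constant, then $k$ is a nonnegative integer.
\item[(B)] If $k=1$ and $h$ has degree at most two in $\ell$ on the orbit, then its $\ell^2$ term vanishes.
\end{itemize}

\section{Case of canonical scalar fields}
\label{cano}

Let $G_{ij}=\delta_{ij}$, with $m$ arbitrary. We show that \emph{the model is integrable if and only if}
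\begin{equation}
W=\sum_{j=1}^Nl_je^{\alpha_j\cdot\phi}\,,\qquad N\le m+1\,,
\label{toda}
\end{equation}
\emph{where the $l_j$ and $\alpha_j$ are real constants and $2(1+\alpha_i\cdot\alpha_j)/(1+\alpha_i^2)$ is the Cartan matrix of a semisimple Lie algebra.}

The models (\ref{toda}) are open Toda lattices together with free coordinates, and have complete sets of polynomial integrals \cite{Bog,Kostant}. We prove the converse. The use of the convex hull of the exponents follows Refs.~\cite{KT,Combot}. The first four subsections apply equally to the phantom dilaton, with the indefinite scalar product on $q=(X,\phi)$. Scalar products of complex vectors are bilinear.

\subsection{Exponential form and polynomial integrals}

The function $W(\phi+tp)$ is annihilated by $\partial_{p^i}-t\partial_{\phi^i}$. Apply this operator to (\ref{geo}). The highest power of $t$ multiplying $e^{\mu_jt}$ gives $\partial\mu_j/\partial\phi^i=0$. So $W$ obeys an ordinary differential equation with constant coefficients in each of $m$ independent directions, and
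\begin{equation}
e^XW=\sum_{v\in\Sigma}c_v(\phi)e^{v\cdot q}\,,\qquad\be\cdot v=1\,.
\end{equation}
Here $\Sigma$ is a finite set of complex vectors, closed under conjugation, and the $c_v$ are nonzero polynomials.

Let $\mathcal{E}$ be the ring generated by $u$, $\bp$, $\phi$, and the exponentials in $W$ together with their inverses. It has unique factorization. By (a), $\Pi$ has a minimal polynomial $Q(z)\in\mathcal{E}[z]$ with coprime coefficients. The polynomial $\delta Q$ also vanishes at $\Pi$, so $\delta Q=\Lambda Q$ with $\Lambda\in\mathcal{E}$. Give $\bp$ weight one and $u$ weight two. Since $\delta$ raises the weight by one, $\Lambda$ does not contain $u$.

A nonzero coefficient $c$ of $Q|_{u=0}$ thus obeys $\cD c=\Lambda c$. On a generic complex line it is an exponential polynomial without zeros, hence a single exponential. So $c$ is $e^{\gamma_i\phi^i}$ times a polynomial, and $\Lambda=\gamma_ip^i$. We divide $Q$ by this exponential. Every coefficient $A$ of $Q$ is then conserved, and $A|_{u=0}$ is a polynomial in $\phi$ and $\bp$. Solving $\delta A=0$ order by order in $u$ shows that all exponents in $A$ are sums of elements of $\Sigma$.

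\subsection{Vertices and reflections}

Let $v$ be a vertex of the real convex hull of $\Sigma$. A multiple of $v$ is a sum of elements of $\Sigma$ only in the obvious way. Hence the terms of $A$ or $\Pi$ whose exponents are multiples of $v$ form an integral for the single potential $w=c_ve^{v\cdot q}$. In the variables $(w,\phi,\bp)$, the time derivative for this potential is
\begin{equation}
\cD+\delta_{\tilde v}\,,\qquad\delta_v\equiv w\left(v\cdot\bp\,\partial_w-v\cdot\partial_\bp\right),\qquad\tilde v\equiv v+\nabla\ln c_v\,.
\label{adi}
\end{equation}
Under $\phi\to\phi/\epsilon$ we have $\cD\to\epsilon\cD$ and $\tilde v=v+O(\epsilon)$. The leading coefficient of the integral obtained from $A$ is therefore a polynomial in $w$ and $\bp$ annihilated by $\delta_v$. Such a polynomial cannot vanish identically at $w=0$. Its value there is $\hat A$, the part of $A|_{u=0}$ of highest degree in $\phi$. Following the orbits of $\delta_v$ to $w=0$, we find the following.
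\begin{itemize}
\item If $v^2\neq0$, then $\hat A(s_v\bp)=\hat A(\bp)$, where $s_v\bp=\bp-2\ell v/v^2$.
\item If $v^2=0$, then
\begin{equation}
\hat A(\bp+wv/\ell)\ \text{ is a polynomial in $\bp$ and $w$.}
\label{null}
\end{equation}
\end{itemize}

The part of $Q|_{u=0}$ of highest degree in $\phi$ has the root $z=\be\cdot\bp$, and has only finitely many roots. So $\be$ has a finite orbit under the group of linear isometries of $\bp$ that preserve all the $\hat A$.

Let two vertices $v$ and $v'$ span a nondegenerate plane. The projection of $\be$ to this plane is nonzero. We claim that
\begin{equation}
v^2v'^2\neq0\,,\qquad0\le\frac{4(v\cdot v')^2}{v^2v'^2}<4\,.
\label{pair}
\end{equation}
Suppose that $v$ is null. Then $v'$ or $s_{v'}v$ is a second null vector of the plane with the property (\ref{null}). Let $\ell'$ be its product with $\bp$. The two conditions (\ref{null}) allow a monomial $\ell^i\ell'^j$ in $\hat A$ only if $i\ge j$ and $j\ge i$. So all boosts of the plane preserve $\hat A$, and the orbit of $\be$ is infinite, a contradiction. Thus neither vector is null. The rotation $s_vs_{v'}$ must have finite order, and its trace on the plane is $4(v\cdot v')^2/(v^2v'^2)-2$. Nondegeneracy excludes trace $2$, which proves (\ref{pair}).

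\subsection{The prefactors}

Fix a vertex $v$ with $v^2\ne0$, and write every exponent as a multiple of $v$ plus a sum of differences $v'-v$. Choose an additive integer height that is positive on the nonzero differences, and multiply each exponential by $\epsilon$ raised to its height. The height can be chosen so that a prescribed sum of differences is the only one with its value. By (b), the part of $\Pi$ belonging to any one such sum is algebraic. In particular, the series $\Pi$ for the single potential $c_ve^{v\cdot q}$ is algebraic.

For this potential, apply (\ref{adi}) to the algebraic series $\Pi-\Pi_{\tilde v}$, which vanishes at $w=0$. The result is $-\cD\Pi_{\tilde v}$, which is of order $\epsilon^2$ after $\phi\to\phi/\epsilon$. Hence $\Pi-\Pi_{\tilde v}=\epsilon^2\psi+O(\epsilon^3)$, where $\psi$ is algebraic and
\begin{equation}
\delta_v\psi=-\mathcal{B}\left(\bp,\partial\Pi_v/\partial v\right).
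\end{equation}
Here $\mathcal{B}$ is the Hessian of $\ln\hat c_v$, and $\hat c_v$ is the top homogeneous part of $c_v$.

On an orbit (\ref{orb}), the right side is a polynomial in $\ell$. It must vanish at $\ell=-\rho$, since otherwise $\psi$ would contain a logarithm. At that point $\partial\Pi_v/\partial v=-2s_v\bp/v^2$. Therefore
\begin{equation}
0=\mathcal{B}(\bp,s_v\bp)=\mathcal{B}(\bp_\perp,\bp_\perp)-\frac{\ell^2}{(v^2)^2}\mathcal{B}(v,v)
\end{equation}
for all $\bp$. The mixed components vanish too, because $\mathcal{B}(\be,\cdot)=0$ and $\be=v/v^2+\be_\perp$. So $\mathcal{B}=0$, and \emph{$c_v$ is a constant.}

\subsection{The Cartan integers}

Keep the same vertex $v$. Let $v'\in\Sigma$, $v'\ne v$, be such that $v'-v$ is not a sum of two or more nonzero differences. The corresponding part of $\Pi$ is then the first-order correction to $\Pi_v$ caused by $c_{v'}e^{v'\cdot q}$. Its top part in $\phi$ is $\hat c_{v'}$ times the correction caused by $e^{v'\cdot q}$, which is therefore algebraic. Test (A) shows that $2v\cdot(v'-v)/v^2$ is an integer not exceeding $-2$. Every other difference is a sum of such ones. Hence
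\begin{equation}
-\frac{2v\cdot v'}{v^2}\in\{0,1,2,\dots\}\qquad\text{for all }v'\in\Sigma\,,\ v'\ne v\,.
\label{cartan}
\end{equation}

\subsection{The integrable couplings}

We now use $G_{ij}=\delta_{ij}$. If a vertex $v$ were not real, $\bar v$ would be another vertex. Since $\be\cdot v=1$, we would have $v\cdot\bar v>|v^2|$, contrary to (\ref{pair}). So $\Sigma$ is real and contains no null vector.

A point $v'\in\Sigma$ that is not a vertex is a convex combination of vertices, and (\ref{cartan}) would give $v'^2\le0$. So all points of $\Sigma$ are vertices and all $c_v$ are constants. Vectors in an open half-space with nonpositive mutual products are linearly independent. Thus (\ref{cartan}) defines a Cartan matrix of finite type, and (\ref{toda}) is proved.

For one dilaton, $W$ is a single exponential or $le^{\alpha_1\phi}+re^{\alpha_2\phi}$. In the second case, up to order and the sign of $\phi$,
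\begin{equation}
\alpha_1\alpha_2=-1\qquad\text{or}\qquad(\alpha_1,\alpha_2)=(\sqrt3,-\sqrt3)\,,\ (3,-2)\,,\ (3\sqrt3,-5/\sqrt3)\,.
\label{four}
\end{equation}
The first family is that of Ref.~\cite{KKST}. The list of Refs.~\cite{Davydov,LWWZ} is therefore complete among all analytic coupling functions.

\section{Case of a phantom dilaton}
\label{phan}

Let $m=1$ and $G=-1$. \emph{The model is integrable if and only if, up to $\phi\to\pm\phi+\mathrm{const}$, the function $W$ is one of the following:}
\begin{itemize}
\item[(i)] $le^{\alpha\phi}$;
\item[(ii)] $le^{\alpha\phi}+re^{\phi/\alpha}$, with $0<\alpha<1$;
\item[(iii)] $le^{\phi\cos\theta}\cos(\phi\sin\theta)$, with $0<\theta<\pi$;
\item[(iv)] $l\cos(\sqrt3\,\phi)$;
\item[(v)] $l\phi\,e^{\phi}$.
\end{itemize}
Case (ii) is the phantom model of Ref.~\cite{KKST}. Cases (iii) and (iv) are $A_1\oplus A_1$ and $A_2$ Toda systems with complex exponents, for which the usual polynomial integrals remain valid. Such continuations are familiar in scalar cosmology \cite{STT,FSS}. In case (v), $\frac12(P+p)^2-le^{X+\phi}$ is conserved. It remains to prove that the list is complete.

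\subsection{Two or more exponents}

Two distinct elements of $\Sigma$ span the whole plane. By (\ref{pair}) and (\ref{cartan}), two vertices $v_1$ and $v_2$ are non-null and have a Cartan matrix of finite type, and their prefactors are constant. A third element would be $t_1v_1+t_2v_2$ with $t_1+t_2=1$. The inverse Cartan matrix has nonnegative entries, so (\ref{cartan}) gives $t_1,t_2\le0$, which is impossible.

Write $v_j\cdot q=X+\gamma_j\phi$, so that $v_i\cdot v_j=1-\gamma_i\gamma_j$. If $\gamma_1\gamma_2=1$, reality of $W$ gives (ii) or (iii). Otherwise the Cartan matrix fixes the Gram matrix up to scale, and $\be\cdot v_j=\be^2=1$ fixes the scale. So $(\gamma_1,\gamma_2)$ is $\pm i$ times one of the three isolated pairs in (\ref{four}). Only the first of these is closed under conjugation, and it gives (iv).

\subsection{One exponent}

A single exponent is real. If it is non-null, its prefactor is constant and we obtain (i). If it is null, we may take $W=c(\phi)e^\phi$ with a polynomial $c$. Appendix~\ref{appnull} shows that $c$ has degree at most one, which gives (i) or (v).

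\section{Case of an axion and a dilaton}
\label{axi}

Let the scalar manifold be the hyperbolic plane of curvature $-\omega^2$, with metric $(dy^2+d\chi^2)/(\omega^2y^2)$. We put $y=e^{-\omega\phi}$ and $p=\dot\phi$, and denote the momentum of the axion $\chi$ by $p_\chi$. Then
\begin{equation}
H=\tfrac12(P^2+p^2)+\tfrac12\omega^2y^2p_\chi^2+e^XW(y,\chi)\,.
\end{equation}
For a real polynomial $g(\chi)$ of degree at most $s$, define
\begin{equation}
W_{s,g}=\sum_{j=0}^s\binom{s}{j}^{-1}\left(\frac{g^{(j)}(\chi)}{j!}\right)^2y^{2j-s}\,.
\end{equation}
This is the squared $SO(2)$-invariant norm of the binary form $g$ after it is transformed by a representative of the point $(y,\chi)$ in $SL(2,\mathbb{R})$. For real constants $z_0,z_1,z_2$, define
\begin{equation}
z=\frac{z_0+z_1\chi+z_2(\chi^2+y^2)}{y}\,,\qquad\Delta=4z_0z_2-z_1^2\,.
\end{equation}

A constant $W$ is integrable for every $\omega$. \emph{For nonconstant $W$, the model is integrable if and only if it is one of the following:}
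\begin{itemize}
\item[(I)] $W=\pm W_{s,g}$, with $(s,\omega^2)=(1,\frac13)$, $(2,\frac14)$, or $(3,\frac13)$;
\item[(II)] $W=z$, with $\omega^2=1$ or $\omega^2=3$;
\item[(III)] $W=z^3-\frac34\Delta z$, with $\omega^2=\frac13$.
\end{itemize}
We prove necessity here. The integrals are constructed in Appendix~\ref{appint}.

\subsection{Polynomial form of the potential}

Regard $W$ as a function on the unit tangent bundle, which is locally $SL(2,\mathbb{R})$. After a rescaling of time, $\cD$ and the horocycle fields $E_\pm$ form an $sl(2)$ algebra with $[\cD,E_\pm]=\pm E_\pm$. The field $E_+-E_-$ rotates the velocity, so $E_+W=E_-W$.

Split $W=\sum W_\mu$ according to the exponents in (\ref{geo}). Along a geodesic, $E_\pm W_\mu$ is a polynomial times $e^{(\mu\pm1)t}$, and it can vanish identically only if $E_\pm\mu=0$. Comparing exponents gives
\begin{equation}
E_+W_\mu=E_-W_{\mu+2}\,.
\label{chain}
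\end{equation}
In each chain $\mu,\mu+2,\dots$, the top member is annihilated by $E_+$ and the bottom member by $E_-$. Hence the $\mu$ are constants, and a polynomial in $\cD$ annihilates $W$.

The functions annihilated by some power of $E_+$ form an $sl(2)$ module. Descending each chain with (\ref{chain}) shows that $W$ belongs to it, and the same holds for $E_-$. By the Poincar\'e--Birkhoff--Witt theorem, $W$ generates a finite-dimensional module. It is thus a rotation-invariant polynomial on $SL(2,\mathbb{R})$, that is, a polynomial in $1/y$, $\chi/y$, and $(\chi^2+y^2)/y$.

If $s$ is the least degree of such a polynomial, then
\begin{equation}
W=y^{-s}\left[w_0(\chi)+w_1(\chi)y+w_2(\chi)y^2+\cdots\right],
\label{exp}
\end{equation}
where the $w_j$ are polynomials and $\deg w_0\le2s$. Moreover $w_0\neq0$, since otherwise the quadratic relation among the three functions would lower the degree. In particular, no nonzero function of this type tends to zero as $y\to0$ for all $\chi$.

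\subsection{Expansion near the boundary}

Let $s\ge1$. In the plane $q=(X,\phi)$, put $v=(1,s\omega)$ and $\beta=(0,-2\omega)$, so that $y^2=e^{\beta\cdot q}$. Then
\begin{equation}
k=-\frac{2\beta\cdot v}{v^2}=\frac{4s\omega^2}{1+s^2\omega^2}\,,\qquad0<sk<4\,.
\label{k}
\end{equation}
Put $w=w_0e^{v\cdot q}$. By (\ref{rec}), each $\Pi_j$ is a polynomial in $e^{v\cdot q}$, $y$, $\chi$, $p$, and $p_\chi$. By (b), the expansion $\Pi=\Pi_v+O(y)$ at fixed $w$ has algebraic coefficients.

The canonical transformation
\begin{equation}
\tilde q=q+\frac{v}{v^2}\ln w_0\,,\qquad\tilde p_\chi=p_\chi-\frac{w_0'}{v^2w_0}\ell
\end{equation}
gives $w=e^{v\cdot\tilde q}$ and
\begin{equation}
H=H_v+y\frac{w_1}{w_0}w+y^2h_2+y^3\frac{w_3}{w_0}w+\cdots,\qquad
h_2=\frac{\omega^2}{2}\left(\tilde p_\chi+\frac{w_0'}{v^2w_0}\ell\right)^2+\frac{w_2}{w_0}w\,.
\end{equation}
Here $y$ is $e^{\beta\cdot\tilde q/2}$ times a function of $\chi$. Neither $H_v$ nor $\Pi_v$ contains $\chi$ or $\tilde p_\chi$, so these two variables are only parameters in the tests of Sec.~\ref{wall}.

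\subsubsection{Order $y$}

The exponent of the perturbation is $v+\beta/2$. If $w_1\ne0$, test (A) requires $k/2-2\ge0$, contrary to (\ref{k}). So $w_1=0$, and $\Pi$ has no term of order $y$. The terms of orders $y^2$ and $y^3$ then both act as first-order perturbations.

\subsubsection{Order $y^2$}

Equation (\ref{ode}) with $h=h_2$ has a polynomial solution for generic $\tilde p_\chi$. By linearity it has one when $h$ is the coefficient of $\tilde p_\chi^2$, which is a nonzero constant. So $k$ is a positive integer. By (\ref{k}), the only possibilities are
\begin{equation}
(s,k;\omega^2)=(1,1;\tfrac13)\,,\ (2,1;\tfrac14)\,,\ (3,1;\tfrac13)\,,\ (1,2;1)\,,\ (1,3;3)\,.
\end{equation}
For $s=1$, the condition $w_1=0$ says that $W=z$. The last two possibilities thus give (II).

For $k=1$ we have $v^2=4s\omega^2$. By (\ref{orb}), the coefficient of $\ell^2$ in $h_2$ is
\begin{equation}
\frac{\omega^2w_0'^2}{2(v^2)^2w_0^2}-\frac{w_2}{2v^2w_0}\,.
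\end{equation}
Test (B) therefore gives
\begin{equation}
4s\,w_0w_2=w_0'^2\,.
\label{key}
\end{equation}

\subsubsection{Order $y^3$}

The exponent is $v+3\beta/2$. For $k=1$ the number in test (A) is $3k/2-2=-1/2$, so $w_3=0$.

\subsection{The integrable couplings}

Let $k=1$. The conditions just found fix $w_1$, $w_2$, and $w_3$ in terms of $w_0$. Two admissible potentials with the same $w_0$ differ by $O(y^{4-s})$. Since $s\le3$, they coincide by the remark after (\ref{exp}).

After an isometry we may assume that $\deg w_0=2s$. By (\ref{key}), $w_0$ has no simple root. Since $2s\le6$, either all multiplicities are even, or $s=3$ and there are two triple roots.
\begin{itemize}
\item In the first case $w_0=\pm g^2$ with $g$ real. The potential $\pm W_{s,g}$ has this $w_0$, and has $w_1=w_3=0$ and $w_2=\pm g'^2/s$. It satisfies (\ref{key}), so it equals $W$. This is (I).
\item In the second case $w_0=g^3$ with a real quadratic $g=z_0+z_1\chi+z_2\chi^2$. The potential $z^3-\frac34\Delta z$ has this $w_0$, and has $w_1=w_3=0$ and $w_2=\frac34g(4z_2g-\Delta)=\frac34gg'^2$. It satisfies (\ref{key}), so it equals $W$. This is (III).
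\end{itemize}

\section{Accelerating universe}
\label{ac}

\subsection{An exact solution with a moving axion}

Consider case (II). With $\omega^2=3$ it includes the two-flux potential
\begin{equation}
W=le^{\sqrt3\phi}+r\left(e^{-\sqrt3\phi}+\chi^2e^{\sqrt3\phi}\right),\qquad\Delta=4lr\,,
\label{new}
\end{equation}
for which all kinetic terms have the usual sign when $l,r>0$. At $\chi=0$ it reduces to the $A_2$ model of (\ref{four}).

The function $z$ satisfies $\nabla_i\nabla_jz=\omega^2zG_{ij}$ and $(\nabla z)^2=\omega^2(z^2-\Delta)$. Hence $P$, $A=uz$, $B=u\dot z$, and $C=\Delta u^2$ obey the closed system
\begin{equation}
\dot P=-A\,,\quad\dot A=PA+B\,,\quad\dot B=PB+\omega^2\left[(E-P^2)A-3A^2+C\right],\quad\dot C=2PC\,,
\label{sys}
\end{equation}
where $E=2H$. For $\omega^2=3$, eliminating $A$ and $B$ gives
\begin{equation}
3C=-\dddot P+2P\ddot P+10\dot P^2-4P^2\dot P+3E\dot P\,.
\end{equation}
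In terms of $\cT\equiv e^{-2X}=e^{-4da}$, this is the bilinear equation
\begin{equation}
\cT\cT^{(4)}-3\dot\cT\dddot\cT+2\ddot\cT^2-3E\left(\cT\ddot\cT-\dot\cT^2\right)=6\Delta\cT\,.
\label{bil}
\end{equation}
Its general solution is
\begin{equation}
\cT=c_0+\sum_{i=1}^3\left(c_i^+e^{\mu_it}+c_i^-e^{-\mu_it}\right),\qquad\sum_i\mu_i=0\,,\quad\sum_i\mu_i^2=6E\,,
\label{sol}
\end{equation}
where, for every permutation $(i,j,k)$ of $(1,2,3)$ and with $M=\mu_1\mu_2\mu_3$,
\begin{equation}
c_i^+c_i^-=\Gamma_j\Gamma_k\,,\qquad c_1^+c_2^+c_3^+=\Gamma_1\Gamma_2\Gamma_3\,,\qquad
\Gamma_i\equiv\frac{\mu_iMc_0-6\Delta}{2\mu_j\mu_k(\mu_j-\mu_k)^2}\,.
\label{coef}
\end{equation}

To verify this, note that a pair of exponents $\mu,\mu'$ contributes to the left side of (\ref{bil}) with the factor $(\mu-\mu')^2(\mu^2-\mu\mu'+\mu'^2-3E)$. This factor vanishes for the pairs $(\mu_i,-\mu_j)$ with $i\ne j$. The coefficient of $e^{\mp\mu_it}$ requires $c_j^\pm c_k^\pm=\Gamma_ic_i^\mp$, which follows from (\ref{coef}). The constant term on the left is
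\begin{equation}
\sum_i4\mu_i^2(\mu_i-\mu_j)(\mu_i-\mu_k)\Gamma_j\Gamma_k
=\sum_i\frac{M^2c_0^2+36\Delta^2\mu_i/M+6\Delta c_0\mu_i^2}{(\mu_i-\mu_j)(\mu_i-\mu_k)}=6\Delta c_0\,,
\end{equation}
as required.

The five constants $\mu_1,\mu_2,c_0,c_1^+,c_2^+$ are independent, and they determine $E$ and the four initial values of (\ref{bil}) rationally. With complex constants allowed, (\ref{sol}) therefore gives all solutions outside a proper algebraic subset. The scalar combination $z$ equals $-e^{-X}\ddot X$. The other scalar coordinate follows by a quadrature from the Noether charge of the isometry that preserves $z$. Finally, (\ref{con}) gives
\begin{equation}
e^{x}=\frac{\lambda}{(n-1)\cosh\lambda(t-t_1)}\,,\qquad e^{\lambda(t-t_1)}\,,\qquad\frac{\lambda}{(n-1)\sinh\lambda(t_1-t)}
\end{equation}
for $k_b=+1,0,-1$, respectively, with $\lambda^2=\varsigma E/2$.

\subsection{Acceleration}

In the $(d+1)$-dimensional Einstein frame the scale factor is $S=e^{a+nb/(d-1)}$ and the cosmic time is given by $d\eta=S^ddt$. The expansion accelerates when $S^{1-d}$ is decreasing and concave in $t$ \cite{KKST}. For our solution,
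\begin{equation}
S^{1-d}=e^{-n\Theta/(n-1)}\,,\qquad\Theta=x-\varsigma X=x+\tfrac12\varsigma\ln\cT\,.
\end{equation}
The conditions are thus $\dot\Theta>0$ and $(n-1)\ddot\Theta>n\dot\Theta^2$.

Take $l,r>0$ and $k_b\le0$. Following the argument of Ref.~\cite{EG}, start with $b$ and both scalars at rest. The constraint then has a solution with $P>0$, and
\begin{equation}
\dot\Theta=\left(\tfrac12-\varsigma\right)P>0\,,\qquad\ddot\Theta=\tfrac12\left(\tfrac12-\varsigma\right)P^2\,,\qquad
\frac{n\dot\Theta^2}{(n-1)\ddot\Theta}=\frac{d-1}{d}<1\,.
\end{equation}
The inequalities persist for nearby initial data. So an open set of the solutions (\ref{sol}), including ones with nonzero Noether charge, has a period of accelerated expansion.

\section{Summary and discussion}
\label{sd}

We have classified the integrable flux cosmologies for any number of canonical scalars, for a phantom dilaton, and for an axion-dilaton pair. The coupling functions were arbitrary analytic functions, and their exponential or polynomial form was derived from integrability. For one canonical dilaton, the separable model of Ref.~\cite{KKST} is the only integrable model, apart from a single exponential, whose exponents contain a continuous parameter.

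For the axion-dilaton pair, integrability fixes the curvature of the scalar manifold. It then selects the potentials associated with $SL(3,\mathbb{R})$, $Sp(4,\mathbb{R})$, and $G_{2(2)}$, together with three Chebyshev models. Static spherically symmetric solutions are governed by (\ref{H}) with $W\to-W$, so the same lists apply to them.

Our definition concerns the general solution of the model. It does not count integrals that exist only at $H=0$, such as those used for flat scalar cosmologies in Ref.~\cite{FSS}. For other curved scalar manifolds we have proved only the necessary condition (\ref{geo}). Their classification, and the Wheeler--De\,Witt equation of the model (\ref{new}), remain open.

\appendix

\section{The null coupling of the phantom dilaton}
\label{appnull}

Suppose that $W=c(\phi)e^\phi$ is integrable and that $c$ has degree $s\ge1$. We show that $s=1$. Put $\ell=P+p$ and $U\propto e^{X+\phi}$, normalized so that $c$ may be taken monic. The equations of motion are
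\begin{equation}
\dot U=\ell U\,,\quad\dot\ell=Uc'\,,\quad\dot\phi=p\,,\quad\dot p=U(c+c')\,,
\end{equation}
and $H=\frac12\ell^2-\ell p+Uc$.

The coefficients of $Q$ are polynomial integrals. At $U=0$ they are independent of $\phi$. They cannot all be functions of $H$ there, because $P$ is algebraic over them. So there is an integral $A$ of definite weight that is not a multiple of a power of $H$. By (\ref{null}), $A|_{U=0}$ contains only monomials $p^i\ell^j$ with $i\le j$. Subtracting a multiple of a power of $H$ removes the one with $i=j$.

Now introduce a second grading, with $\deg\phi=\deg p=1$, $\deg\ell=0$, and $\deg U=1-s$. The top part of $A$ is an integral of the system with top-degree terms only,
\begin{equation}
\dot U=\ell U\,,\quad\dot\ell=sU\phi^{s-1}\,,\quad\dot\phi=p\,,\quad\dot p=U\phi^s\,.
\label{lim}
\end{equation}
It cannot vanish identically at $U=0$, so there it is a monomial $p^i\ell^j$ with $i<j$. Each irreducible factor $F$ of this top part obeys $\dot F=\Lambda F$. The polynomial $\Lambda$ has weight one, so it does not contain $U$, and setting $U=0$ gives $\Lambda=0$. We thus obtain an irreducible integral $F$ of (\ref{lim}), homogeneous in both gradings, with $F|_{U=0}=p^i\ell^j$ and $i<j$.

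On the invariant hypersurface $U\phi^s=\ell p$, the ratio $\vartheta=p/U$ is constant, $\ell=\phi^s/\vartheta$, and $dU/d\phi=\phi^s/\vartheta^2$. A generic complex orbit there approaches $U=p=0$ at finite $\phi$ and $\ell$. If $i>0$, then $F$ vanishes on the hypersurface and is proportional to $U\phi^s-\ell p$, contrary to $i<j$. So $i=0$.

The coefficient of $U$ in $F$ is then
\begin{equation}
-js\,\ell^{j-1}\sum_{k=0}^{s-1}\frac{(-p\,\partial_\phi)^k\phi^{s-1}}{\ell^{k+1}}\,.
\end{equation}
It is a polynomial only if $j\ge s+1$.

By homogeneity, $F=(p/\phi)^jf(\xi,\zeta)$, where $\xi=\ell\phi/p$ and $\zeta=U\phi^{s+1}/p^2$. The polynomial $f$ has no repeated factor, because $F$ is irreducible. With a prime denoting $(\phi/p)\,d/dt$,
\begin{equation}
\xi'=s\zeta+\xi(1-\zeta)\,,\qquad\zeta'=\zeta(\xi+s+1-2\zeta)\,,\qquad f'=j(1-\zeta)f\,.
\end{equation}
The point $(\xi,\zeta)=(-s,\frac12)$ is a saddle. Its eigenvalues are $\nu/2$ and $-(\nu+1)/2$, where $\nu>0$ and $\nu(\nu+1)=4s+2$. At this point $j(1-\zeta)=j/2\ne0$, so $f$ vanishes there.

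Exactly two germs of invariant complex analytic curves pass through a saddle, and both are smooth \cite{IY}. Up to a nonvanishing factor, $f$ is the local equation of one of them or the product of both equations. The value of $f'/f$ at the saddle is therefore $\nu/2$, $-(\nu+1)/2$, or $-1/2$. Hence $j=\nu$, and
\begin{equation}
(s+1)(s+2)\le j(j+1)=4s+2\,.
\end{equation}
This gives $s=1$.

\section{Integrals of the axion-dilaton models}
\label{appint}

\subsection{Case (I)}

This is the standard reduction of geodesic motion on a symmetric space \cite{CFRSTV}. We check that it provides algebraic integrals.

Let $\mathsf{G}$ be $SL(3,\mathbb{R})$, $Sp(4,\mathbb{R})$, or $G_{2(2)}$ for $s=1,2,3$, respectively. For $k=1$, the vectors $v$ and $\beta$ of Sec.~\ref{axi} are its simple roots. Let $\mathsf{MN}$ be the parabolic subgroup whose Levi factor $\mathsf{M}$ has the roots $\pm\beta$. The Riemannian symmetric space of $\mathsf{G}$ is $\mathsf{N}\times\mathbb{R}\times\mathbb{H}^2$, and the slice $\mathbb{R}\times\mathbb{H}^2$ is orthogonal to the orbits of $\mathsf{N}$.

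The characters of the Lie algebra of $\mathsf{N}$ are supported on the roots $v,v+\beta,\dots,v+s\beta$, and transform as binary forms $g$ of degree $s$. Fix the $\mathsf{N}$ charges to be such a character and divide by $\mathsf{N}$. The result is free motion on the slice with a potential equal to the squared norm of the character. With suitable normalizations this is $e^XW_{s,g}$.

The remaining $\mathsf{G}$ charges range over an affine space of dimension $\dim\mathsf{N}+4$. An open part of it is realized by geodesics, because $\mathsf{G}$ is split and all elements near a large regular Cartan element are conjugate to Cartan elements. Generic orbits of an algebraic group are separated by its rational invariants \cite{Rosenlicht}. So there are at least four independent rational $\mathsf{N}$ invariants on this space, and they descend to algebraic integrals. The two Casimirs are among them and commute with all the others. They and any third independent invariant form a complete set. The substitution $u\to-u$ covers the other sign of $W$.

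\subsection{Case (II)}

Let $J$ be the Noether charge of the isometry that preserves $z$. Differentiating with (\ref{sys}) shows that, for $\omega^2=1$,
\begin{equation}
I_4=P^2(E-P^2-2A)+2PB+A^2-C
\end{equation}
is conserved, and that, for $\omega^2=3$,
\begin{eqnarray}
I_6&=&P^2(4P^2-3E)^2-3E\left(2P^2A-2PB-4A^2+3C\right)+24P^3(PA-B)\nonumber\\
& &{}-3P^2(17A^2-12C)+6PAB-16A^3+18AC-3B^2
\end{eqnarray}
is conserved. Both commute with $J$. Their values at $u=0$ show that they are independent of $H$ and $J$.

\subsection{Case (III)}

For $\Delta=0$ the potential is of type (I). Otherwise a rescaling and a possibly complex isometry give $z=\cosh\omega\varrho$, where $\varrho$ is the distance from a point. With $J$ the angular momentum about that point,
\begin{equation}
H=\frac12\left(P^2+\dot\varrho^2\right)+\frac{\omega^2J^2}{2\sinh^2\omega\varrho}+\frac14e^X\cosh3\omega\varrho\,,\qquad\omega^2=\frac13\,.
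\label{rad}
\end{equation}
This is a partial Toda limit of a Sutherland system, of the kind studied in Refs.~\cite{Ino,OS}.

In the plane $q=(X,\varrho)$, the positive roots of $G_2$ are the short vectors $(0,2\omega)$ and $(1,\pm\omega)$ and the long vectors $(1,\pm3\omega)$ and $(2,0)$. The potential $\sum_\alpha g_\alpha/\sinh^2(\alpha\cdot q/2)$ is integrable for arbitrary short and long couplings \cite{Heckman,KS}. Its second integral $I$ is rational in the exponentials and polynomial in the momenta and the $\sqrt{g_\alpha}$. Take
\begin{equation}
g_{\rm short}=\frac{\omega^2J^2}{2}\,,\qquad g_{\rm long}=\frac{1}{32\epsilon^2}\,,\qquad e^X\to\epsilon^2e^X\,.
\end{equation}
The resulting Hamiltonian $H_\epsilon$ tends to (\ref{rad}) as $\epsilon\to0$.

We pass to the limit by Poincar\'e's argument. Multiply $I$ by a power of $\epsilon$ so that it has a finite nonzero limit. If the limit is a function of $H$ and $J$, subtract the same function of $H_\epsilon$ and $J$, and rescale again. Each step lowers the order of vanishing of $dH_\epsilon\wedge dI$ at $\epsilon=0$, so the process ends. The final limit is an algebraic integral of (\ref{rad}) that commutes with $J$ and is independent of $H$ and $J$.

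\begin{thebibliography}{99}
\bibitem{TW} P.~K. Townsend and M.~N.~R. Wohlfarth, Phys. Rev. Lett. \textbf{91}, 061302 (2003).
\bibitem{Ohta} N. Ohta, Phys. Rev. Lett. \textbf{91}, 061303 (2003).
\bibitem{EG} R. Emparan and J. Garriga, J. High Energy Phys. 05 (2003) 028.
\bibitem{KKST} N. Kan, M. Kuniyasu, K. Shiraishi, and K. Takimoto, arXiv:1806.10263.
\bibitem{LMPX} H. L\"u, S. Mukherji, C.~N. Pope, and K.-W. Xu, arXiv:hep-th/9610107.
\bibitem{Kaloper} N. Kaloper, arXiv:hep-th/9609087.
\bibitem{IM} V.~D. Ivashchuk and V.~N. Melnikov, Class. Quantum Grav. \textbf{18}, R87 (2001).
\bibitem{Davydov} E.~A. Davydov, arXiv:1711.04198.
\bibitem{ZGC} A. Zadora, D.~V. Gal'tsov, and C.-M. Chen, arXiv:1712.06570.
\bibitem{LWWZ} H. L\"u, P.-Y. Wu, Z.-H. Wu, and W. Zhao, arXiv:2604.14288.
\bibitem{CFRSTV} W. Chemissany, P. Fr\'e, J. Rosseel, A.~S. Sorin, M. Trigiante, and T. Van Riet, arXiv:1007.3209.
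\bibitem{AvM} M. Adler and P. van Moerbeke, Commun. Math. Phys. \textbf{83}, 83 (1982).
\bibitem{KT} V.~V. Kozlov and D.~V. Treshchev, Math. USSR-Izv. \textbf{34}, 555 (1990).
\bibitem{Combot} T. Combot, arXiv:1702.01432.
\bibitem{KKT} V. Kaloshin, I. Koval, and D. Tsodikovich, arXiv:2611.34251.
\bibitem{BM} S. Bochner and W.~T. Martin, \emph{Several Complex Variables} (Princeton University Press, 1948), Chap.~IX.
\bibitem{Bog} O.~I. Bogoyavlensky, Commun. Math. Phys. \textbf{51}, 201 (1976).
\bibitem{Kostant} B. Kostant, Adv. Math. \textbf{34}, 195 (1979).
\bibitem{STT} H. Suzuki, E. Takasugi, and Y. Takayama, arXiv:gr-qc/9508067.
\bibitem{FSS} P. Fr\'e, A. Sagnotti, and A.~S. Sorin, arXiv:1307.1910.
\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic Differential Equations} (American Mathematical Society, 2008).
\bibitem{Rosenlicht} M. Rosenlicht, Am. J. Math. \textbf{78}, 401 (1956).
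\bibitem{Ino} V.~I. Inozemtsev, Commun. Math. Phys. \textbf{121}, 629 (1989).
\bibitem{OS} T. Oshima and N. Shimeno, RIMS K\^oky\^uroku Bessatsu \textbf{B20}, 129 (2010).
\bibitem{Heckman} G.~J. Heckman, Invent. Math. \textbf{103}, 341 (1991).
\bibitem{KS} S.~P. Khastgir and R. Sasaki, Phys. Lett. A \textbf{279}, 189 (2001).
\end{thebibliography}

\end{document}
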